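\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ot}{\otimes}

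\title{Hopf algebras of dimension $pqrs$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra of odd square-free dimension $n$ over an algebraically closed field of characteristic zero. We prove that $H$ is semisimple if $n$ has at most four prime factors. For any number of prime factors, we prove that $H$ is semisimple if and only if its Drinfeld double has only one self-dual simple projective module.
\end{abstract}

\maketitle

\section*{Introduction}

Finite-dimensional Hopf algebras over an algebraically closed field $\Bbbk$ of characteristic zero have been classified one prime factorization at a time. Those of prime dimension are group algebras \cite{Zhu}, and the non-semisimple ones of dimensions $p^2$ and $2p^2$ were determined in \cite{Ng02} and \cite{HN}. In every known non-semisimple example some prime divides the dimension twice. A basic question is whether square-free dimension forces semisimplicity; see the open cases in \cite{BG}.

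For two prime factors the question stood for more than twenty years. Ng settled dimension $2p$ in \cite{Ng05}, and Zhen, Liu and Yu recently settled dimension $pq$ in \cite{ZLY}. Etingof and Nikshych \cite{EN} extended their result to finite tensor categories, building on the case of prime dimension in \cite{EGNO}. With no bound on the number of primes, semisimplicity is known for quasi-triangular Hopf algebras \cite{BYZ}. Our main result is the following.

\begin{mainthm}\label{t:main}
A Hopf algebra over $\Bbbk$ whose dimension is a product of at most four distinct odd primes is semisimple.
\end{mainthm}

This covers every odd square-free dimension less than $15015$. We do not settle the question in general: even dimensions are not treated, and five or more prime factors remain open. In odd dimension we reduce what remains to an analogue of Burnside's theorem that a group of odd order has only one real irreducible character.

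\begin{mainthm}\label{t:real}
A Hopf algebra $H$ over $\Bbbk$ of odd square-free dimension is semisimple if and only if $D(H)$ has exactly one self-dual simple projective module, up to isomorphism.
\end{mainthm}

The proofs use a block theory for the Grothendieck ring of $D(H)$, modelled on Brauer's work on groups whose order contains a prime to the first power \cite{Br}. Codegrees, the Frobenius--Perron object and the norm argument of Lemma \ref{l:central} come from \cite{EGNO}. The cyclic trace formula of Lemma \ref{l:W}(b) is that of \cite{KSZ06} and \cite{GLL}. Section 3 adapts to non-semisimple Hopf algebras the use of Frobenius--Schur indicators in \cite{Ba}, \cite{NS} and \cite{SZ}. Lemma \ref{l:ostrik} is a version of Ostrik's formula for formal codegrees \cite{Os}.

Section 1 fixes notation and shows that the double is a ribbon Hopf algebra. Section 2 relates the eigenvalues of its ribbon element to $p$-adic idempotents. In Section 3 we prove a congruence subgroup property for the simple projective modules, and in Section 4 we use it to describe the principal blocks. Both theorems are proved in Section 5. A lemma on orders is left to the Appendix.

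Every Hopf algebra in this paper is defined over a finitely generated field, so we may take $\Bbbk=\CC$. Modules are finite-dimensional left modules. We refer to \cite{Mon} for the standard theorems of Nichols--Zoeller, Radford and Larson--Radford.

\section{Notation and Preliminaries}

Let $H$ be a Hopf algebra of odd dimension $n$ with antipode $S$. We write $P_V$ for the projective cover of a simple module $V$, and $V^\vee$, ${}^\vee V$ for the duals defined by $S$, $S^{-1}$. The group $K_0(H)$ of projective modules is a bimodule over the Grothendieck ring $G_0(H)$, and the Cartan map $K_0(H)\to G_0(H)$ is a bimodule map. The pairing $(P,V)=\dim\Hom_H(P,V)$ between them is perfect, and
\begin{equation}\label{e:adj}
(zV,V')=(z,V'V^\vee),\qquad (Vz,V')=(z,{}^\vee V\,V').
\end{equation}
The regular module satisfies $V[H]=[H]V=(\dim V)[H]$. We extend scalars in these groups without comment.

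For each prime $p$ we fix an isomorphism $\CC\cong\overline{\QQ}_p$. It gives a valuation $v_p$ with $v_p(p)=1$, valuation ring $\cO_p$ and maximal ideal $\fm_p$. The $p$-part of an integer $N$ or a root of unity $\xi$ is written $N_p$ or $\xi_p$.

\begin{lemma}\label{l:root}
Let $K\subset\CC$ be a finitely generated field and $p$ a prime. There is a constant $c$ with the following property. If $\delta$ is an operator on a finite-dimensional $K$-space and $\xi\in K$ is a root of unity with $\xi_p\ne1$, then for $k\ge c$ the multiplicity of $\xi$ as an eigenvalue of $\delta^{p^k}$ is divisible by $p^{k-c}$.
\end{lemma}

\begin{proof}
Let $p^c$ be the $p$-part of $[K\cap\overline\QQ:\QQ]$. If $\eta^{p^k}=\xi$, then $p^{k+1}$ divides the order of $\eta$, so $p^{k-c}$ divides $[K(\eta):K]$. The $K$-conjugates of $\eta$ have the same $p^k$-th power and the same multiplicity as eigenvalues of $\delta$.
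\end{proof}

\begin{proposition}
The order of $S^2$ is odd.
\end{proposition}

\begin{proof}
By Radford's formula $S^4$ has odd order, so the $2$-part $\phi$ of $S^2$ satisfies $\phi^2=\id$. Let $m=2^k$. As in \cite{KMN}, the operator
$$\delta(x_1\ot\cdots\ot x_m)=x_2\ot\cdots\ot x_m\ot S^{-2}(x_1)$$
preserves the invariants of $H^{\ot m}$, and $\delta^m=(S^{-2})^{\ot m}$. If $\Lambda\neq0$ is a left integral, then $y\mapsto\Lambda\cdot(1\ot y)$ identifies $H^{\ot(m-1)}$ with these invariants. Write $\phi(\Lambda)=\pm\Lambda$. The eigenvalues of $\delta^m$ of even order on the invariants have total multiplicity $\frac12(n^{m-1}\mp\Tr(\phi)^{m-1})$. By Lemma \ref{l:root} this tends to $0$ in $\ZZ_2$ as $k\to\infty$. Since $n$ and $\Tr(\phi)$ are odd, we get $n^{-1}=\pm\Tr(\phi)^{-1}$. Thus $\phi=\pm\id$, and $\phi(1)=1$.
\end{proof}

Let $D=H^{*\,\mathrm{cop}}\bowtie H$ be the Drinfeld double. With dual bases $h_i$ and $f_i$ we have
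$$hf=f(S^{-1}(h_3)\,?\,h_1)\,h_2,\qquad R=\sum h_i\ot f_i,\qquad u=\sum S_D(f_i)h_i .$$
The distinguished group-like elements and $S^2$ have odd order, so $D$ is a ribbon Hopf algebra by \cite{KR}. Its ribbon element is $\theta=\ell^{-1}u$, where $\ell=\beta l$ with $\beta\in G(H^*)$ and $l\in G(H)$, and $S_D^2$ is conjugation by $\ell$. Since $\beta h\beta^{-1}=\beta^{-1}(h_1)h_2\beta(h_3)$, every $H$-module satisfies
\begin{equation}\label{e:bidual}
V^{\vee\vee}\cong\beta^{-1}\ot V\ot\beta ,
\end{equation}
where we identify a character with its module. The scalar $\theta_U$ by which $\theta$ acts on a simple $D$-module $U$ is a root of unity \cite{EG}. Let $N$ be the least common multiple of the orders of these scalars. We write $U^*$ for the dual of a $D$-module.

Let $C$ be the convolution algebra of trace functions on $D$. It contains the commutative ring $A=G_0(D)$ and the span $J$ of the characters of projective modules. Putting $f(De)=f(e)$ for idempotents $e\in D$ extends the pairing with $K_0(D)$ from $A$ to $C$, and $(yf)(z)=f(y^*z)$ for $y\in A$. The Drinfeld map
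$$\rho(f)=(\id\ot f)\bigl((1\ot\ell)R_{21}R\bigr)$$
is an algebra isomorphism from $C$ to the center of $D$. Let $\cP$ be the set of simple projective $D$-modules. For $X\in\cP$, let $\omega_X(f)$ be the scalar by which $\rho(f)$ acts on $X$. For a character $\chi$ of $A$ put
$$E_\chi=\sum_{U\text{ simple}}\chi(U^*)P_U\in K_0(D),\qquad f_\chi=\chi(E_\chi).$$
Then $yE_\chi=\chi(y)E_\chi$ by \eqref{e:adj}. We use the following results of \cite{LM}, \cite{GR} and \cite[Sections 3 and 4]{EGNO}.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[\rm(a)] A character $\chi$ of $A$ is non-zero on $J$ if and only if $f_\chi\ne0$, if and only if $\chi=\omega_X$ for some $X\in\cP$. This $X$ is unique. We write $E_X$ and $f_X$ for $E_\chi$ and $f_\chi$. The element $\rho(E_X/f_X)$ is the block idempotent of $X$, and $\omega_{X^*}(y)=\omega_X(y^*)$.
\item[\rm(b)] Let $Q\in\cP$ be defined by $\omega_Q=\dim$. Then $Q^*\cong Q$, $E_Q=[D]$ and $f_Q=n^2$. Each $f_X$ is an algebraic integer with $|f_X|\le n^2$. If equality holds, then $\omega_X(U)=\Tr(\zeta|_U)$ for a central group-like element $\zeta\in D$.
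\item[\rm(c)] A right integral of $D^*$, shifted by $\ell$ and suitably scaled, is a non-degenerate $\lambda\in C$ for which
$$\cS f=\lambda(\rho(f)\,?),\qquad Tf=\theta_Q^{-1}f(\theta\,?)$$
satisfy $\cS^2f=f\circ S_D$. They define a projective action of $\SL_2(\ZZ)$ on $C$ in which $\ms=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ act by $\cS$ and $T$. Both preserve $J$ and are symmetric for the non-degenerate symmetric form $(\ ,\ )$ on $J$.
\item[\rm(d)] With the right sign of $\lambda$, the numbers $\tau_X=\lambda(X)$ satisfy $\tau_X^2f_X=1$ and $\tau_X\omega_X(Q)=(\dim X)/n$. \qed
\end{enumerate}
\end{theorem}

Put $b_X=\tau_XE_X$, so that $\cS b_X=X$ in $J$. Since $\lambda=\cS\epsilon$ is fixed by $\cS^2$, we have $\tau_{X^*}=\tau_X$. Multiplying by the idempotent $E_X/f_X$ shows that $f(E_X)=\omega_{X^*}(f)$ for all $f\in C$. Hence
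\begin{equation}\label{e:Sf}
(\cS f)(X)=\tau_X\omega_X(f),\qquad (\cS f)(E_X)=f(X)/\tau_X .
\end{equation}

We set $\vartheta_U=\theta_U/\theta_Q$ and let $T$ act on $K_0(D)$ by $TP_U=\vartheta_UP_U$. For $d\mid n$, let $T_d$ be the part of $T$, on $J$ or on $K_0(D)$, whose order involves only primes dividing $d$.

\section{The eigenvalues of the ribbon element}

For an $H$-module $V$ let $I(V)=D\ot_H(V\ot\beta^{-1})$. Let $m_\xi(V)$ be the multiplicity of $\xi$ as an eigenvalue of $W=\sum f_i\ot h_i$ on $H^*\ot V$. It is additive on $G_0(H)$.

\begin{lemma}\label{l:W}
\begin{enumerate}
\item[\rm(a)] The action of $\theta_Q^{-1}\theta$ on $I(V)$ is conjugate to that of $W$ on $H^*\ot V$. If $X\in\cP$ and $E_X$ has non-zero restriction to $G_0(H)$, then $\vartheta_X=1$.
\item[\rm(b)] Let $e_*\in H$ be $n^{-1}$ times the regular character of $H^*$, and let $\cyc$ be the cyclic permutation of $V^{\ot m}$. Then $\Tr(W^m|_{H^*\ot V})=n\Tr(\cyc|_{e_*V^{\ot m}})$.
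\item[\rm(c)] If $e\in G_0(H)\ot\ZZ_p$ is idempotent and $\xi_p\ne1$, then $m_\xi(e)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $\theta=\beta^{-1}ul^{-1}$ is central. On $D\ot_HV'$ it therefore sends $S_D(f)\ot v$ to $\sum S_D(f_i\beta f)\ot h_il^{-1}v$. For $V'=V\ot\beta^{-1}$ this operator is $\beta(l)\,W(1\ot l^{-1})$ on $H^*\ot V$. Moreover $W(1\ot l^{-1})$ is the image of $W$ under the algebra automorphism $f\mapsto l^{-1}\rightharpoonup f$ of $H^*$. So $\theta$ is conjugate to $\beta(l)W$, and it acts on $I(\CC)$ by $\beta(l)$.

For $y\in A$, the element $\rho(y)$ sends $1\ot1\in I(\CC)$ to $\sum y(lh_i)f_i\ot1$, which is non-zero if $y|_H\ne0$. Thus $E_X|_H\neq0$ implies that $X$ is a summand of $I(\CC)$, and so $\theta_X=\beta(l)$. This applies in particular to $X=Q$.

(b) The element $e_*$ is a cocommutative idempotent, and both sides equal $n$ times the trace on $V$ of the $m$-th Sweedler power of $e_*$.

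(c) Choose a module $V$ with $[V]\equiv e\pmod{p^a}$, and let $m=p^k$. On $H^*\ot V^{\ot m}$ the element $W$ acts as $W_{01}\cdots W_{0m}=(W_{01}\cyc)^m$. By Lemma \ref{l:root}, $m_\xi(e)\equiv m_\xi(V^{\ot m})\equiv0\pmod{p^a}$ for large $k$, and $a$ is arbitrary.
\end{proof}

Since $I(H)\cong D$, the numbers
$$\PP(\xi)=n^{-2}m_\xi(H)=n^{-2}\sum_{\vartheta_U=\xi}\dim U\dim P_U$$
form a probability distribution on the $N$-th roots of unity. We write $\mu_m=\sum_\xi\PP(\xi)\xi^m$. By (b), $\mu_1=\dim(e_*H)/n$ is a positive rational number.

Let $c$ denote the braiding. For $D$-modules $V$ and $U$, define the \emph{rotation}
$$\delta=(\id\ot c_{U,V})\circ c_{V,\,V^{\ot(m-1)}\ot U}\circ(\theta^{-1}\ot\id)$$
of $V^{\ot m}\ot U$. It carries the first factor once around the others. If $k\mid m$, then $\delta^k$ is the rotation of $(V^{\ot k})^{\ot m/k}\ot U$, and
\begin{equation}\label{e:deltam}
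\delta^m=\theta^{-1}_{V^{\ot m}\ot U}\circ(\id\ot\theta_U).
\end{equation}
The next lemma plays the role of Brauer's second main theorem.

\begin{lemma}\label{l:second}
If $e\in A\ot\ZZ_p$ is idempotent, then $(eP_U,U')=0$ unless $\theta_U$ and $\theta_{U'}$ have the same $p$-part. Every prime divisor of $N$ divides $n$, so $N$ is odd.
\end{lemma}

\begin{proof}
On $\Hom_D(V^{\ot m}\ot P_U,U')$ the only eigenvalue of $\delta^m$ is $\theta_U/\theta_{U'}$. Now argue as in Lemma \ref{l:W}(c). If $p\nmid n$, take $e=[D]/n^2$, for which $(eP_U,U')$ is never zero.
\end{proof}

\section{The action of the modular group}

Let $m,r$ be coprime with $m>0$ and $r\ge0$, and let $U,U'$ be simple $D$-modules. For a projective module $P$ put
$$\nu_{m,r}(P;U,U')=\Tr\bigl(\delta^r|_{\Hom_D(P^{\ot m}\ot U,\,U')}\bigr).$$
By \eqref{e:deltam}, $\delta^{mN}=1$ on this space. The function $\nu_{m,r}$ is additive in $P$, because $\delta^r$ fixes no mixed summand of $(P\oplus P')^{\ot m}\ot U$. We extend it linearly to $K_0(D)$. For a prime $q\nmid r$ we have $\Tr(\delta^r)^q\equiv\Tr(\delta^{qr})$ modulo $q$. Since $K_0(D)$ is commutative and $E_X^q=f_X^{q-1}E_X$, this gives
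\begin{equation}\label{e:frob}
\nu_{qm,r}(E_X;U,U')^q\equiv f_X^{q-1}\,\nu_{m,r}(E_X;U,U')\pmod q
\end{equation}
in the ring of algebraic integers.

\begin{proposition}\label{p:formula}
Let $\gamma$ be a word in $\cS^{\pm1},T^{\pm1}$ representing a matrix with bottom row $(m,r)$. Let $\bar\gamma$ be obtained from $\gamma$ by inverting each letter. Then for $X\in\cP$,
$$\nu_{m,r}(E_X;U,U')=f_X\cdot(\gamma U)(X)\cdot(\bar\gamma U')(X).$$
\end{proposition}

\begin{proof}
The element $\Lambda=\rho(\lambda)$ satisfies $\lambda(\Lambda h)=\epsilon(h)$. So if $\varphi$ is an endomorphism of a projective module $P'$, its trace on $\Hom_D(P',\CC)$ is the modified trace of $\varphi\Lambda$; it suffices to check this for $P'=D$. Thus $\nu_{m,r}(P;U,U')$ is the renormalized Hennings invariant \cite{DGP} of a link in $S^1\times S^2$. The link consists of the cores of the two Heegaard solid tori, colored by $U$ and $U'^*$, and the $(m,r)$-curve on the Heegaard torus, colored by $P$.

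In the TQFT of \cite{DGP}, a solid torus containing a colored link defines an element of $C$. Mapping classes of the boundary act projectively through $\cS$ and $T$ \cite{DGGPR}. Apply to the Heegaard torus the mapping class that takes the curve to a meridian. The colors of the cores become $f=\gamma U$ and $f'=\bar\gamma U'^*$. The projective scalars cancel, since the two boundaries have opposite orientations.

In a surgery picture, a $0$-framed unknot colored by $\lambda$ now encircles both cores, and $P$ encircles the first. Cutting $P$ open, we find that the invariant is $(\cS g)(P)$, where $g=f(z\,?)$ and $z=\rho(\cS f')$. For $P=E_X$, two applications of \eqref{e:Sf} turn this into $f(X)f'(X^*)/\tau_X^2$, as required. The orientation conventions are fixed by the cases $(m,r)=(1,0)$ and $(1,1)$, in which the formula follows directly from \eqref{e:Sf} and \eqref{e:deltam}.
\end{proof}

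Put $G^X_{m,r}=G^X_{m,r}(U,U')=\nu_{m,r}(E_X;U,U')/f_X$. Galois automorphisms permute $\cP$ by $\omega_{\sigma X}=\sigma\circ\omega_X$. Let $\sigma_j$ be the automorphism $\zeta_N\mapsto\zeta_N^j$ of $\QQ(\zeta_N)$.

\begin{proposition}\label{p:galois}
The values of $\omega_X$ and the numbers $G^X_{m,r}$ lie in $\QQ(\zeta_N)$. The latter depend only on $(m,r)$ modulo $N$, and
$$\sigma_jG^X_{jm,r}=G^X_{m,r},\qquad \sigma_jG^X_{m,r}=G^{\sigma_jX}_{m,jr}.$$
Moreover,
\begin{equation}\label{e:unit}
G^X_{m,1}(\CC,\CC)=\lambda(T^mb_X)\,\lambda(T^{-m}b_X).
\end{equation}
\end{proposition}

\begin{proof}
Fix $r>0$. Replacing $\gamma$ by $\gamma\cS T^{-k}\cS^{-1}$ replaces $m$ by $m+kr$, and $T^N$ is unipotent on $C$. So on the class of $m$ modulo $Nr$, the function $G^X_{m,r}$ is a polynomial $F_m$ in $m$ with algebraic coefficients. Let $\sigma$ be an automorphism of a large Galois number field which acts on $\zeta_{Nr}$ by the $j$-th power. For infinitely many primes $\mathfrak q\mid q$ with Frobenius element $\sigma$, the congruence \eqref{e:frob} gives
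$$G^X_{m,r}\equiv F_{jm}(qm)^q\equiv\sigma F_{jm}(0)\pmod{\mathfrak q}.$$
Hence $G^X_{m,r}=\sigma F_{jm}(0)$. The case $\sigma=1$ shows that $F_m$ is constant. It follows that $G^X_{m,r}=\sigma G^X_{jm,r}$ and $G^X_{m,r}\in\QQ(\zeta_{Nr})$.

Since $G^X_{1,1}(U,\CC)=\theta_U\omega_X(U)/f_X$, the values of $\omega_X$ lie in $\QQ(\zeta_N)$. As $\delta^{mN}=1$, we also have $G^X_{m,r}\in\QQ(\zeta_{Nm})$, and the second symmetry holds for $j$ prime to $Nm$. Therefore $G^X_{m,r}\in\QQ(\zeta_N)$.

Take $j\equiv1\pmod N$ in the two symmetries. By the Chinese remainder theorem, $G^X_{m,r}$ is unchanged when $m$ alone, or $r$ alone, is changed modulo $N$. Two congruent pairs $(m,r)$ and $(m',r')$ are linked through $(m,r'')$ and $(m',r'')$, with $r''$ prime to $mm'$.

Finally take $\gamma=\cS T^{-m}\cS^{-1}$ and $U=U'=\CC$ in Proposition \ref{p:formula}. By \eqref{e:Sf}, $(\gamma\epsilon)(X)=(T^{-m}\lambda)(b_{X^*})$. On each class modulo $N$ this is a polynomial in $m$ with constant term $\lambda(T^{-m}b_{X^*})=\lambda(T^{-m}b_X)$. Taking constant terms gives \eqref{e:unit}.
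\end{proof}

\begin{corollary}\label{c:cauchy}
The Galois conjugates of $f_X$ differ by units, and $f_X$ is a unit at every prime not dividing $N$. In particular, $n$ and $N$ have the same prime divisors.
\end{corollary}

\begin{proof}
We have $G^X_{1,1}(\CC,\CC)=1/f_X$. So for $j$ prime to $N$ the algebraic integer $\nu_{j,1}(E_X;\CC,\CC)$ equals $f_X/\sigma_j^{-1}(f_X)$. This proves the first claim. For a prime $q\nmid N$, the congruence \eqref{e:frob} then shows that $f_X^{q-1}$ is a unit modulo $q$. The last claim follows from $f_Q=n^2$ and Lemma \ref{l:second}.
\end{proof}

Let $J_0\subseteq J$ be the $\SL_2(\ZZ)$-span of $\cP$, and put $\mh_j=\operatorname{diag}(j^{-1},j)$.

\begin{theorem}\label{t:cong}
There is a representation $\pi$ of $\SL_2(\ZZ/N)$ on $J_0$ with $\pi(\ms)=\cS$, $\pi(\mt)=T$ and $\pi(\mh_j)X=\sigma_jX$ for $X\in\cP$.
\end{theorem}

\begin{proof}
Let $\pr_X(y)=y(X)X$. The transpose of $\gamma^{-1}$ is $\bar\gamma$, so $G^X_{m,r}$ is the bilinear form of the operator $\gamma^{-1}\pr_X\gamma$ on $J$. Since $T^N=1$ on $J$, we may always assume that $m,r>0$. By Proposition \ref{p:galois}, this operator depends only on the bottom row of $\gamma$ modulo $N$.

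Thus an element of the principal congruence subgroup $\Gamma(N)$ commutes with all these operators, and acts by a scalar on each line $\CC\gamma^{-1}X$. The scalars on $\gamma^{-1}X$ and $\gamma'^{-1}X'$ agree if $(\gamma'\gamma^{-1}X)(X')\ne0$. Since $(TX)(X)$ and $(\cS X)(Q)$ are non-zero, all the scalars agree. We obtain a projective representation of $\SL_2(\ZZ/N)$ on $J_0$. It lifts to a representation $\pi$ because $N$ is odd \cite{Be}.

The equality $G^{\sigma_jX}_{jm,jr}=G^X_{m,r}$ gives $\pi(\mh_j)X\in\CC\,\sigma_jX$. Write $\pi(\mt)=\eta T$. As $\mh_2$ fixes the line $\CC Q$ and conjugates $\mt^4$ to $\mt$, we have $\eta^3=1$. Twisting by a character of $\SL_2(\ZZ/3)$ if necessary, we may assume $\eta=1$.

Write $\pi(\ms)=\kappa\cS$ and $\pi(\mh_j)Q=\varepsilon_jQ$, where $\kappa$ and $\varepsilon_j$ are roots of unity. For $j$ prime to $N$ we have
\begin{equation}\label{e:bruhat}
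\ms\mt^j\ms^{-1}=\mt^{-1/j}\,\ms^{-1}\mh_j^{-1}\,\mt^{-1/j}.
\end{equation}
Hence $\mu_j=(\cS T^j\cS^{-1}Q)(Q)=\kappa^{-1}\varepsilon_j^{-1}(\dim Q)/n$. Since $\mu_j=\sigma_j\mu_1=\mu_1>0$, we get $\kappa=\varepsilon_j=1$.

Transposition acts on $\pi$ through the anti-automorphism that fixes $\ms$ and $\mt$, which exchanges the diagonal entries of a matrix. So $\pi(\mh_j)$ is orthogonal. It fixes $b_Q=[D]/n$, and therefore preserves dimensions. It follows that $\pi(\mh_j)X=\sigma_jX$.
\end{proof}

We record some consequences. We have $\sigma_j\tau_X=\tau_{\sigma_jX}$ by Theorem \ref{t:known}(d). Also $\vartheta_{\sigma_jX}=\vartheta_X^{j^2}$ and $\PP(\xi^{j^2})=\PP(\xi)$, since $\mh_j^{-1}\mt\mh_j=\mt^{j^2}$. The case $j=-1$ gives $\sigma_{-1}X=X^*$. Hence the $b_X$ are orthonormal for the Hermitian form $\langle y,y'\rangle=(y,\overline{y'})$, and $\langle y,b_X\rangle=\tau_X\omega_X(y)=(\cS y)(X)$.

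The group $\SL_2(\ZZ/N)$ is the product of the groups $G_p=\SL_2(\ZZ/N_p)$. Let $\ms_d$ be the component of $\ms$ at the primes dividing $d$. By \eqref{e:bruhat},
\begin{equation}\label{e:local}
\cS T_d^{\,j}b_Q=T_d^{-1/j}\,\pi(\ms_d)^{-1}Q\qquad(j\text{ prime to }N).
\end{equation}

\section{The principal blocks}

{\bf From now on $n$ is odd and square-free, and $p$ denotes a prime divisor of $n$.}

\begin{lemma}\label{l:int}
For $d\mid n$, the number $d\,\langle T_db_Q,b_Q\rangle$ is a rational integer. The numbers $p^2\PP(\xi_p=\eta)$ are integers, and $N_p$ is $p$ or $p^2$.
\end{lemma}

\begin{proof}
Suppose $T^m$ is a power of $T_d$, with $m>0$, and let $q$ be a prime divisor of $n/d$. Then $q\mid m$ by Corollary \ref{c:cauchy}. By Lemma \ref{l:W}(b), $n\mu_m$ is the trace of $\cyc$ on $e_*H^{\ot m}$. Its $q$-th power is congruent modulo $q$ to the trace of $\cyc^q$. The latter is $n^{q-1}\cdot n\mu_{m/q}$, since $H^{\ot q}$ is free of rank $n^{q-1}$. Now $\mu_m$ lies in a field unramified at $q$, so $q$ divides $n\mu_m$. Thus $d\mu_m$ is an algebraic integer. If $T^m=T_d$, then $\mu_m=\langle T_db_Q,b_Q\rangle$ is Galois invariant by \eqref{e:local}.

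By Fourier inversion, $\PP(\xi_p=\eta)$ is integral away from $p$, and it lies in $n^{-2}\ZZ$. If some $\eta$ of order $p^k$ with $k\ge3$ occurred, the values $\eta^{j^2}$ would have total probability at least $(p-1)/2\ge1$. This is impossible since $\PP(\xi_p=1)>0$.
\end{proof}

Let $\cB_p$ be the set of $X\in\cP$ with $\omega_X\equiv\dim\pmod{\fm_p}$. Let $J_p\subset K_0(D)$ be the span of the $b_X$ with $X\in\cB_p$. The Cartan map embeds it in $J_0$. Define
$$c_X=(\pi(\ms_p)^{-1}Q)(X),\qquad \mu=c_Q=\langle T_pb_Q,b_Q\rangle .$$
Averaging over the Galois group gives
\begin{equation}\label{e:mu}
\mu=\PP(\xi_p=1)-\tfrac1{p-1}\PP(\xi_p\text{ has order }p).
\end{equation}
As $N_p>1$, it follows that $p\mu$ is an integer with $-1\le p\mu<p$.

\begin{lemma}\label{l:block}
\begin{enumerate}
\item[\rm(a)] Let $e_p\in A\ot\ZZ_p$ be the block idempotent with $\dim e_p=1$. Then $J_p=e_pK_0(D)\ot\CC$, and $J_p$ is stable under $G_p$.
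\item[\rm(b)] We have $pc_X\in\ZZ$ and $c_{\sigma_jX}=c_X$. If $c_X\ne0$, then $X\in\cB_p$ and $\vartheta_X$ has $p$-power order.
\item[\rm(c)] The sum of $c_X^2$ over all $X$ is $1$. The sum over those with $\vartheta_X=1$ is $\PP(\xi_p=1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first find $y\in A\cap J$ of dimension prime to $p$. If no projective module will do, let $y$ be $p^{-1}\sum(\dim P_U)[U]$, summed over the $U$ for which $\vartheta_U$ has trivial $p$-part. Then $\dim y=n^2\PP(\xi_p=1)/p$ is an integer. It is prime to $p$, because $0<p^2\PP(\xi_p=1)<p^2$ is an integer, unless this integer is divisible by $p^2$, which is excluded; in the remaining case $v_p(\dim y)=v_p(p^2\PP(\xi_p=1))-1$ is $0$.

So every character of $A$ congruent to $\dim$ is non-zero on $J$. By Theorem \ref{t:known}(a), $e_p=\sum_{X\in\cB_p}E_X/f_X$, which gives the first claim. The space $J_p$ is stable under $T_p$ by Lemma \ref{l:second}, and the operator $T_p'=\cS^{-1}T_p\cS$ is diagonal in the basis $b_X$. These two operators generate $G_p$.

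(b) The vector $\pi(\ms_p)^{-1}Q$ is fixed by every $\mh_j$ and by $T_q$ for $q\ne p$. By \eqref{e:local},
\begin{equation}\label{e:cX}
\tau_X\omega_X(T_p^{\,j}b_Q)=\langle T_p^{\,j}b_Q,b_X\rangle=(\vartheta_X)_p^{-1/j}\,c_X .
\end{equation}
With (a), this gives all the claims except $pc_X\in\ZZ$. Applying $\sigma_j$ to \eqref{e:cX} with exponent $1$ shows that $c_X$ is rational. Choose $m>0$ with $T^m=T_p$. By Proposition \ref{p:formula},
\begin{equation}\label{e:two}
\nu_{m,1}(E_Q;X,X)=n^2c_X^2,\qquad \nu_{m,1}(E_X;Q,Q)=f_Xc_X^2 .
\end{equation}
The first of these is an integer, and by \eqref{e:frob} it is divisible by every prime divisor of $n/p$. Hence $pc_X\in\ZZ$.

(c) The first claim holds because $\|T_pb_Q\|=1$. Let $\Pi_1$ be the projection onto the fixed space of $T_p$. Then $\PP(\xi_p=1)=(\cS\Pi_1\cS^{-1}Q,Q)=(\Pi_1w,w)$, where $w=\pi(\ms_p)^{\pm1}Q=\sum c_XX$.
\end{proof}

Our next aim is to show that $\mu\ne0$. For this we use the ring $G_0(H)$. Put $\psi(z)=(z,\beta)$ for $z\in K_0(H)$. By \eqref{e:adj} and \eqref{e:bidual}, $\psi(zy)=\psi(yz)$ is a perfect pairing of $K_0(H)$ with $G_0(H)$. Let $\{V^\#\}$ be the basis dual to the simple modules $\{V\}$.

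Call an irreducible representation $\varrho$ of $G_0(H)\ot\CC$ \emph{regular} if its block $M_\varrho$ is a matrix algebra contained in the image of the Cartan map. That map then identifies $K_0(H)M_\varrho$ with $M_\varrho$. On $M_\varrho$ we have $\psi=a_\varrho^{-1}\Tr\varrho$ for some $a_\varrho\ne0$. The Schur relations read
\begin{equation}\label{e:schur}
1_\varrho=a_\varrho^{-1}\sum_V\Tr\varrho(V)\,V^\#,\qquad \sum_VVzV^\#=a_\varrho\Tr\varrho(z)\,1_\varrho\quad(z\in M_\varrho),
\end{equation}
where $1_\varrho$ is the identity of $M_\varrho$.

\begin{lemma}\label{l:ostrik}
There is a Galois equivariant injection $\varrho\mapsto X=X(\varrho)$ from regular representations to $\cP$ such that $I(z)=\psi(z)E_X$ for $z\in M_\varrho$. Moreover $\vartheta_X=1$, and $f_X/a_\varrho^2$ is a root of unity.
\end{lemma}

\begin{proof}
The restriction of $A$ to $G_0(H)$ is central, so it acts on $M_\varrho$ by a character $\chi$. Frobenius reciprocity and \eqref{e:adj} give $I(z)=\psi(z)E_\chi$.

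The module $D\ot_HP$ is $H^*\ot P$ with the action $h(f\ot x)=f(S^{-1}(h_3)\,?\,h_1)\ot h_2x$. Filtering the bimodule $H^*$, we find that its class in $G_0(H)$ is $\sum_VV\,P\,{}^\vee P_V$.

Let $\alpha$ be the top of the injective hull of $\CC$, so that $(P',\alpha)=\dim\Hom_H(\CC,P')$ for projective $P'$. Then $({}^\vee P_V\,V',\alpha)=\delta_{V,V'}$. Hence ${}^\vee P_V$ is the product of a fixed one-dimensional module with $V^\#$. By \eqref{e:schur}, there is a one-dimensional module $\eta$ such that
$$\psi(z)\,E_\chi|_H=a_\varrho\Tr\varrho(z\eta)\,1_\varrho\qquad(z\in M_\varrho).$$
Apply $\varrho$ to this identity. We get $f_\chi=a_\varrho^2\,\varrho(\eta)$, so $\varrho(\eta)$ is a scalar root of unity and $\chi=\omega_X$ for some $X\in\cP$. The restriction of $E_X$ is a non-zero multiple of $1_\varrho$. This proves injectivity, and $\vartheta_X=1$ by Lemma \ref{l:W}(a).
\end{proof}

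The following proposition produces the neighbor of the trivial character in what would be the Brauer tree.

\begin{proposition}\label{p:neighbor}
There are regular representations $\varrho_1,\dots,\varrho_o$ other than $\dim$, forming one Galois orbit over $\QQ_p$, and rank one idempotents $e_i\in M_{\varrho_i}$, such that $[H]/n+\sum e_i$ is an idempotent of $G_0(H)\ot\ZZ_p$. The number $o$ divides $|(\ZZ/N_p)^\times|$.
\end{proposition}

\begin{proof}
Some projective $H$-module $P$ has dimension prime to $p$. Otherwise all composition multiplicities of $H$, being dimensions of injective modules, are divisible by $p$. Then $[H]/n$ is an idempotent of $\Omega=G_0(H)\ot\ZZ_p$, and Lemma \ref{l:W}(c) contradicts $p\mid N$.

Let $e\in\Omega$ be a primitive idempotent of dimension $1$. Then $ePe$ is a unit of the local ring $e\Omega e$, so $e$ lies in the image of the Cartan map. It follows that this map identifies $(K_0(H)\ot\ZZ_p)e$ with $\Omega e$, and that $\psi$ is a symmetrizing form on $e\Omega e$. By Lemma \ref{l:A}, $e=[H]/n+e'$, where $e'\Omega_{\QQ_p}e'=F$ is a totally ramified field extension of $\QQ_p$.

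The projective module $\Omega_{\QQ_p}e'$ is dual to $e'\Omega_{\QQ_p}$ under $\psi$, so it is the injective hull of its own top. Its endomorphism ring is a field, so it is simple. Its block is therefore a matrix algebra over $F$, which splits over $\overline\QQ_p$ into the required blocks. By Lemma \ref{l:ostrik}, $F$ is generated by the values of $\omega_{X(\varrho_1)}$. Thus $F\subseteq\QQ_p(\zeta_N)$, and $o=[F:\QQ_p]$ divides the ramification index.
\end{proof}

\begin{proposition}\label{p:defect}
For every $X\in\cB_p$ we have $0<|pc_X|<p$ and $v_p(f_X)=2$.
\end{proposition}

\begin{proof}
Let $X_i=X(\varrho_i)$, and let $c$ be the common value of the $c_{X_i}$. By Lemma \ref{l:W}(c), the idempotent $e$ of Proposition \ref{p:neighbor} satisfies $\sum_\xi\xi_p\,m_\xi(e)=n$. By Lemma \ref{l:ostrik}, $I(e_i)=\varepsilon_ib_{X_i}$ with $|\varepsilon_i|=1$. So Lemma \ref{l:W}(a) and \eqref{e:cX} turn this equality into
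$$1=\mu+c\sum_{i=1}^o\varepsilon_i .$$
Suppose that $\mu=0$. Then $o|c|\ge1$, so $|c|\ge1/p$. By \eqref{e:mu}, $\PP(\xi_p=1)\le1/p$, with equality only if $N_p=p$. Lemma \ref{l:block}(c) now gives
$$1/p\le|c|\le oc^2\le\PP(\xi_p=1)\le1/p .$$
Hence $o=p$ and $N_p=p$, which contradicts Proposition \ref{p:neighbor}.

Therefore $\mu\neq0$, and $n^2\mu^2$ is a $p$-adic unit. For $X\in\cB_p$ we have $E_X\equiv E_Q\pmod{\fm_p}$. By \eqref{e:two}, $f_Xc_X^2$ is a unit as well, so $c_X\ne0$. We know that $|\mu|<1$, and $|c_X|<1$ for $X\ne Q$ by Lemma \ref{l:block}(c). Thus $v_p(c_X)=-1$ and $v_p(f_X)=2$.
\end{proof}

\begin{proposition}\label{p:mult}
Let $Q\ne X\in\cB_p$ with $\vartheta_X=1$. Let $\cO(X)$ be its orbit under the $\sigma_j$ with $j\equiv1\pmod{N/N_p}$. If $U$ is a simple module with $(\vartheta_U)_p\ne1$, then
$$\sum_{Y\in\cO(X)}\tau_Y\,\omega_Y(U^*)=\frac{|\cO(X)|\,c_X}{\mu-1}\cdot\frac{\dim U}{n}.$$
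\end{proposition}

\begin{proof}
Let $\Pi_\eta$ and $\Pi'_\eta$ be the spectral projections of $T_p$ and $T'_p$. Let $\Phi$ be any $\cO_p$-linear combination of the operators $p^2\Pi_\eta\Pi'_{\eta'}$ on $J_p$. We claim that at most one eigenvalue of $\Phi$, counted with multiplicity, is a $p$-adic unit.

The lattice $e_pK_0(D)\ot\cO_p$ is stable under $\Pi_\eta$ by Lemma \ref{l:second}. The operator $p^2\Pi'_{\eta'}$ is multiplication by a sum of elements $(p^2/f_Y)E_Y$ with $Y\in\cB_p$. By Proposition \ref{p:defect}, this sum is integral and is congruent modulo $\fm_p$ to a multiple of $[D]$. So $\Phi$ preserves the lattice, and its reduction factors through $\dim$. The claim follows.

An irreducible representation of $G_p$ with a vector fixed by a Borel subgroup occurs in the permutation representation on $\mathbb P^1(\ZZ/p^2)$. That representation is $\mathbf 1\oplus\mathrm{St}\oplus U_+\oplus U_-$, with irreducible and distinct summands (see \cite{NW}). Here $\mathrm{St}$ is the Steinberg representation of $\SL_2(\ZZ/p)$. The $U_\pm$ are the non-trivial even parts of the Weil representations attached to the forms $ax^2$ on $\ZZ/p^2$, for the two square classes of units $a$.

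On $\mathrm{St}$ we have $\Tr(p^2\Pi_1\Pi_1')=1$. On $U_\pm$ put $\eta=\zeta_{p^2}^a$. The $\eta$-eigenspace of $T_p$ is spanned by $\delta_1+\delta_{-1}$, so $\Tr(p^2\Pi_\eta\Pi'_\eta)=(\eta^2+\eta^{-2})^2$, which is a unit. If $J_p$ had two summands of these three types, some $\Phi$ would have unit trace on both, contrary to the claim. So the Borel-fixed vectors of $J_p$, taken modulo the $G_p$-invariants, form a space of dimension at most one.

Both $b_Q$ and $b=\sum_{Y\in\cO(X)}b_Y$ are fixed by $T'_p$ and by the diagonal subgroup of $G_p$. Since $T_pb_Q\ne b_Q$, we have $(T_p-1)b=\kappa(T_p-1)b_Q$ for some $\kappa$. Pairing with $b_Q$ and using \eqref{e:cX} gives $|\cO(X)|c_X=\kappa(\mu-1)$. Now compare the coefficients of $P_U$.
\end{proof}

\section{Non-semisimple Hopf algebras of square-free dimension}

Define a graph on the prime divisors of $n$ by calling $p$ and $q$ \emph{adjacent} if $pq$ divides the order of some $\vartheta_U$. We say that $X\in\cP$ is \emph{large at} $q$ if $v_q(f_X)\ge2$. By Corollary \ref{c:cauchy}, this holds for one Galois conjugate of $X$ if and only if it holds for all of them.

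\begin{lemma}\label{l:central}
Suppose that $Q\ne X\in\cP$, that $\vartheta_X=1$, and that $X$ is large at every prime divisor of $n$. Then $H$ or $H^*$ has a non-trivial central group-like element.
\end{lemma}

\begin{proof}
The number $f_X/n^2$ is a non-zero algebraic integer whose conjugates have absolute value at most $1$. So $|f_X|=n^2$, and $\omega_X=\Tr(\zeta|_{?})$ for a central group-like element $\zeta\ne1$ of $D$. By \cite[Lemma 5.1]{EGNO}, $\zeta$ is the monodromy with a one-dimensional module $L$. Then $X\cong L\ot Q$.

All group-like elements of $D$ and $D^*$ have odd order. Hence $\zeta$ acts trivially on the self-dual module $Q$, and $L(\ell)=1$. It follows that $L(u)=\theta_L=\vartheta_X=1$.

Let $\alpha\in G(H^*)$ and $g\in G(H)$ be the restrictions of $L$ to $H$ and $H^*$. Then $\zeta=\alpha g$ and $\alpha(g)=L(u)^{-1}=1$. By \cite[Lemma 1.2(i)]{HN}, the product of the orders of $\alpha$ and $g$ divides $n$, so these orders are coprime. Thus $\alpha$ and $g$ are powers of $\zeta$. Both are central, and one is non-trivial.
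\end{proof}

\begin{lemma}\label{l:dom}
The module $X(\varrho_1)$ of Proposition \ref{p:neighbor} is large at $p$ and at every prime adjacent to $p$.
\end{lemma}

\begin{proof}
Let $q$ be $p$ or adjacent to $p$. Choose $\xi$ with $\PP(\xi)>0$, $\xi_p\ne1$ and $\xi_q\ne1$. By Lemma \ref{l:W}(c), $\sum_im_\xi(e_i)=-n\PP(\xi)\ne0$. Let $\varepsilon$ be the sum of the idempotents $1_\varrho$ over all conjugates $\varrho$ of $\varrho_1$ over $\QQ$. By Lemma \ref{l:ostrik}, $m_\xi(1_{\varrho_i})=(\dim\varrho_1)m_\xi(e_i)$. Averaging over the Galois group gives $m_\xi(\varepsilon)\neq0$.

If $X(\varrho_1)$ is not large at $q$, then $v_q(a_\varrho)<1$ for all these $\varrho$. By \eqref{e:schur}, the coefficients of $\varepsilon$ are rational numbers with $v_q>-1$. So $\varepsilon\in G_0(H)\ot\ZZ_q$, and Lemma \ref{l:W}(c) gives $m_\xi(\varepsilon)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:larger}
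Let $Q\ne X\in\cB_p$ with $\vartheta_X=1$. Then $X$ is large at every prime $q>p$ adjacent to $p$.
\end{lemma}

\begin{proof}
We first find a simple module $U$ with $(\vartheta_U)_p\ne1$ and $q\nmid\dim U$. Let
$$\Delta=\sum_\xi\PP(\xi)(1-\xi_p)(1-\xi_q)=\langle(1-T_p)(1-T_q)b_Q,b_Q\rangle .$$
By Lemma \ref{l:int}, $pq\Delta\in\ZZ$. Since $T_p'$ is non-trivial on $J_p$, some $Y\in\cB_p$ has $(\vartheta_Y)_p\ne1$. It has $(\vartheta_Y)_q=1$ by Lemma \ref{l:block}(b) and Proposition \ref{p:defect}. Together with $\PP(\xi_p=1)\ge p^{-2}$, this gives $\PP(\xi_p\ne1\ne\xi_q)<1-p^{-2}$. Averaging over the Galois group and using $q\ge p+2$, we obtain
$$0<\Delta\le\frac{pq}{(p-1)(q-1)}\,\PP(\xi_p\ne1\ne\xi_q)<\frac qp .$$
Hence $v_q(\Delta)\le0$.

On the other hand, $n^2\PP(\xi)=\sum(P_U,P_{U'})\dim U\dim U'$, where the sum is over $\vartheta_U=\vartheta_{U'}=\xi$. If $q$ divided $\dim U$ whenever $(\vartheta_U)_p\ne1$, every term of $\Delta$ would lie in $\fm_q$. So $U$ exists.

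Apply Proposition \ref{p:mult} to $U$. The number $|\cO(X)|$ divides $p(p-1)$, and $pc_X$ and $p(1-\mu)$ are non-zero integers of absolute value at most $p+1$. So the right-hand side has $v_q=-1$. Thus $v_q(\tau_Y)\le-1$ for some conjugate $Y$ of $X$.
\end{proof}

\begin{lemma}\label{l:pair}
If distinct primes $p$ and $p'$ are not adjacent, then $\cB_p\cap\cB_{p'}$ contains some $X\ne Q$, and $\vartheta_X=1$.
\end{lemma}

\begin{proof}
Let $y$ be the sum of the $(\dim U)P_U$ with $(\vartheta_U)_p\ne1$, and define $y'$ in the same way for $p'$. Then $y\in J_p$ and $y'\in J_{p'}$. They are supported on different blocks of $D$, so $\langle y,y'\rangle=0$. Both have positive coefficient on $b_Q$, so they share another basis vector $b_X$. By Lemma \ref{l:block}(b) and Proposition \ref{p:defect}, the order of $\vartheta_X$ is a power of both $p$ and $p'$.
\end{proof}

So far we have not assumed that $H$ is non-semisimple. If it is, then $\CC$ is not a projective $D$-module, and \eqref{e:Sf} with $f=\epsilon$ gives
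\begin{equation}\label{e:zero}
\lambda(b_X)=0\qquad\text{for all }X\in\cP .
\end{equation}

\begin{lemma}\label{l:isolated}
If $H$ is not semisimple, then the graph has no isolated vertex.
\end{lemma}

\begin{proof}
Suppose that $p$ is isolated, and choose $m>0$ with $T^m=T_{n/p}$. Then $T^{\pm1}+1=T_p^{\pm1}+T^{\pm m}$ on $K_0(D)$. By \eqref{e:zero}, $\lambda$ vanishes on $J_p$, which contains $b_Q$ and $T_p^{\pm1}b_Q$. So $\lambda(T^{\pm m}b_Q)=\lambda(T^{\pm1}b_Q)$. By \eqref{e:unit},
$$\nu_{m,1}(E_Q;\CC,\CC)=\nu_{1,1}(E_Q;\CC,\CC)=1 .$$
But $p\mid m$ and $p\mid f_Q$, which contradicts \eqref{e:frob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $H$ be a counterexample of least dimension. Then $H^*$ is one too. Suppose $H$ has a central group-like element $g\ne1$. The quotient $H/H\CC[g]^+$ is semisimple by minimality, and $H$ is a crossed product of it with $\CC[g]$ \cite{Sch}. So $H$ is semisimple by \cite{BM}, a contradiction. The same applies to $H^*$. Hence no module satisfies the hypothesis of Lemma \ref{l:central}.

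By Lemma \ref{l:dom}, no prime is adjacent to all the others. Let $p$ be the smallest prime divisor of $n$, and let $p'$ be the smallest other prime divisor not adjacent to $p$. Take $X$ as in Lemma \ref{l:pair}. By Proposition \ref{p:defect} and Lemma \ref{l:larger}, it is large at $p$, at $p'$, at every neighbor of $p$, and at every neighbor of $p'$ greater than $p'$.

There is a prime $q\mid n$ at which $X$ is not large. It is not adjacent to $p$, so $q>p'$, and therefore it is not adjacent to $p'$ either. Thus $p$, $p'$ and $q$ are pairwise non-adjacent. By Lemma \ref{l:isolated} there is a fourth prime, and each of the three is adjacent to it. This prime is then adjacent to all the others, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
If $H$ is semisimple, then $D$ is semisimple of odd dimension, and its only self-dual simple module is trivial \cite{KSZ02}.

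Conversely, suppose that $Q$ is the only self-dual member of $\cP$ and that $H$ is not semisimple. Put
$$g_m(X)=G^X_{m,1}(\CC,\CC)=\lambda(T^mb_X)\,\lambda(T^{-m}b_X).$$
We have $g_m(X^*)=g_m(X)$. Also $g_m(X)\in\cO_2$, since $f_X$ is a unit at $2$ by Corollary \ref{c:cauchy}. The set $\cB_p$ is closed under duality, so
$$\sum_{X\in\cB_p}g_m(X)\equiv g_m(Q)\pmod{2\cO_2}.$$
The left-hand side is the value of $\lambda T^m\ot\lambda T^{-m}$ on $\sum_{X\in\cB_p}b_X\ot b_{X^*}$. This tensor is dual to the form $(\ ,\ )$ on $J_p$, so it is fixed by $T_p\ot T_p^{-1}$. Hence $g_m(Q)$ is unchanged modulo $2$ when a multiple of $N/N_p$ is added to $m$.

As $p$ varies, the numbers $N/N_p$ generate $\ZZ/N$. So $g_1(Q)\equiv g_0(Q)\pmod{2\cO_2}$. But $g_1(Q)=n^{-2}$ is a unit at $2$, while $g_0(Q)=0$ by \eqref{e:zero}.
\end{proof}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\def\thesection{\Alph{section}}

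The following lemma is the first step in the classical construction of a Brauer tree. We include a proof because our order is not known in advance to span a semisimple algebra.

\begin{lemma}\label{l:A}
Let $\Omega$ be a local $\ZZ_p$-algebra, free of finite rank, with a symmetrizing form $\psi$ and an algebra map $d:\Omega\to\ZZ_p$. Let $z\in\Omega$ be defined by $\psi(zy)=d(y)$ for all $y$, and suppose that $v_p(d(z))=1$. Then $\Omega\ot\QQ_p=\QQ_pz\times F$, where $F$ is a totally ramified field extension of $\QQ_p$.
\end{lemma}

\begin{proof}
We have $yz=zy=d(y)z$, so $z/d(z)$ is a central idempotent. It does not lie in $\Omega$, because $\psi(z)=1$. Hence $\Omega\ot\QQ_p=\QQ_pz\times F$ for a non-zero algebra $F$.

Let $\Omega'=\Omega/\ZZ_pz$ be the image of $\Omega$ in $F$, and let $\fm=\Omega\cap F=\ker d$. Then $\Omega'/\fm=\ZZ_p/d(z)\ZZ_p=\ZZ/p$, so $\fm$ is the maximal ideal of $\Omega'$. It is also the dual lattice of $\Omega'$. Therefore $\fm y\subseteq\fm$ implies $y\in\Omega'$.

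The socle of $F/\Omega'$ is non-zero, so there is $y\in F\setminus\Omega'$ with $\fm y\subseteq\Omega'$. The left ideal $\fm y$ is not contained in $\fm$, so it equals $\Omega'$. Thus $y$ is invertible and $\fm=\Omega'y^{-1}$. It follows that $\Omega'=\ZZ_p[y^{-1}]$ is a discrete valuation ring with residue field $\ZZ/p$.
\end{proof}

\end{document}
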